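\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\pos}{\mathrm{pos}}
\newcommand{\inter}{\mathrm{int}}
\newcommand{\rk}{\mathrm{rk}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[The asymmetry threshold of means]{The asymmetry threshold of means and sharp containment factors for symmetrizations of convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, in even dimension $n$, the harmonic mean of a Minkowski centered convex body $C$ and $-C$ can be optimally contained in their arithmetic mean exactly for asymmetries up to $n-2+\varphi$, where $\varphi$ is the golden ratio. For every dimension and every asymmetry we determine the best contraction factor in this containment, and in that of $C\cap(-C)$ in $\conv(C\cup(-C))$. We also find the sharp lower bounds for both factors, except for even $n\ge4$ and asymmetry strictly between $n-1$ and $n$, where we determine them up to $n^{-2}$. As an application we obtain the sharp diameter-width ratio of pseudo-complete sets in all even dimensions.
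\end{abstract}

\maketitle

\section{Introduction and Notation}

The inequalities between the minimum, harmonic mean, arithmetic mean and maximum of two positive numbers have a counterpart for convex sets, which goes back to Firey \cite{F}. Let $\K^n$, $n\ge2$, be the family of \emph{convex bodies} (compact convex sets with interior points) in $\R^n$, and let $C^\circ$ be the \emph{polar} of $C$. If $0\in\inter(C)$, the four means of $C$ and $-C$ satisfy
\begin{equation}\label{eq:firey}
C\cap(-C)\subset\left(\frac{C^\circ-C^\circ}{2}\right)^\circ\subset\frac{C-C}{2}\subset\conv(C\cup(-C)).
\end{equation}
To measure how tight this chain is, let $\alpha(C)$, $\tau(C)$, $\beta(C)$ be the least factors with
\begin{gather*}
C\cap(-C)\subset\alpha(C)\,\conv(C\cup(-C)),\qquad C\cap(-C)\subset\tau(C)\,\frac{C-C}2,\\
\left(\frac{C^\circ-C^\circ}{2}\right)^\circ\subset\beta(C)\,\frac{C-C}{2}.
\end{gather*}
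These factors are invariant under linear bijections, and $\alpha(C)\le\tau(C)\le\beta(C)\le1$. A containment between two of the means is \emph{optimal} if its factor is $1$.

The \emph{Minkowski asymmetry} $s(C)$ is the least $\rho$ such that a translate of $\rho C$ contains $-C$. It lies in $[1,n]$ and equals $n$ only for simplices. The body is \emph{Minkowski centered} if $-C\subset s(C)C$. We write $\alpha_1(n,s)$ and $\alpha_2(n,s)$ for the infimum and the supremum of $\alpha(C)$ over all Minkowski centered $C\in\K^n$ with $s(C)=s$, and use the same notation for $\beta$ and $\tau$.

Brandenberg, von Dichter and Gonz\'alez Merino \cite{BDG0,BDG1} introduced the \emph{asymmetry threshold of means} $\gamma(n)$, the largest asymmetry of a Minkowski centered $C\in\K^n$ with $\beta(C)=1$. They proved that $\gamma(n)=n$ for odd $n$ and that $\gamma(2)$ is the golden ratio $\varphi=\frac{1+\sqrt5}2$. For even $n$ they obtained in \cite[Theorem 1.6]{BDG1}
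\[
\gamma_1:=\frac{n-1+\sqrt{(n-1)^2+4}}2\le\gamma(n)\le\gamma_2,
\]
with an explicit $\gamma_2\in(n-\frac1n,n)$. As $n$ grows, these bounds leave almost all of $[n-1,n]$ open. We know of no later improvement (see also the discussion in \cite{BGr}). Our first result determines the threshold.

\begin{thm}\label{thm:gamma}
Let $n$ be even. Then $\gamma(n)=n-2+\varphi$.
\end{thm}

Upper bounds for $\alpha_2$ and $\beta_2$ are given in \cite[Theorem 1.5]{BDG1} for $s\ge\gamma_2$ and for $s$ still closer to $n$, respectively. They rest on Schneider's stability estimate for the simplex \cite{Sch}, which has recently been strengthened in \cite{BY,BGG}. We avoid the Banach--Mazur distance and obtain the exact values. Throughout the paper,
\[
\eps:=n-s,\qquad\text{and, for }\eps<1,\qquad \kappa:=\frac{1-3\eps+\eps^2}{1-\eps},\qquad \Lambda:=\frac{2-\eps}{1-\eps}.
\]
Note that $\kappa$ is positive for $\eps<2-\varphi$ and vanishes at $\eps=2-\varphi$.

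\begin{thm}\label{thm:upper}
Let $n$ be even and $n-2+\varphi\le s\le n$. Then
\begin{enumerate}[(i)]
\item $\displaystyle\alpha_2(n,s)=1-\frac{\kappa}{s+1}$,
\item $\displaystyle\beta_2(n,s)=1-\frac{\kappa}{(s+1)^2}$,
\item $\displaystyle\tau_2(n,s)=1-\frac1{s+1}\,\min_{0\le\xi\le\eps}\frac{\kappa+\Lambda\xi^2}{1+\xi}$.
\end{enumerate}
For all other $n\ge2$ and $s\in[1,n]$ the three suprema equal $1$. They are always attained.
\end{thm}

For $n=2$, Part (i) is the bound $\frac s{s^2-1}$ of \cite[Theorem 1.1]{BDG2}, and Part (iii) is the bound of von Dichter and Runge \cite[Theorem 1.2]{DR}. Part (ii) appears to be new even in the plane, where it reads $\beta_2(2,s)=\frac{s^3}{(s-1)(s+1)^2}$.

In the other direction, \cite[Theorem 1.7]{BDG1} gives $\alpha_1\ge\frac2{s+1}$ and $\beta_1\ge\frac{4s}{(s+1)^2}$, with equality for $s\le2$. We show that for $n\ge3$ these bounds are sharp exactly up to $s=n-1$.

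\begin{thm}\label{thm:lower}
Let $n\ge2$ and $s\in[1,n]$.
\begin{enumerate}[(i)]
\item If $s\le n-1$, then $\alpha_1(n,s)=\frac2{s+1}$ and $\beta_1(n,s)=\frac{4s}{(s+1)^2}$.
\item If $n$ is odd and $s>n-1$, then
\[
\alpha_1(n,s)=1-\frac{\eps(2-\eps)}{s+1}\quad\text{and}\quad\beta_1(n,s)=1-\frac{\eps^2}{(s+1)^2}.
\]
\item If $n\ge4$ is even and $s>n-1$, then
\[
\frac s{s+1}\le\alpha_1(n,s)\le\frac n{n+1}\quad\text{and}\quad 1-\frac1{(s+1)^2}\le\beta_1(n,s)\le1-\frac1{(n+1)^2}.
\]
\end{enumerate}
The infima in (i) and (ii) are attained. For all $n$ and $s$, the values taken by $\alpha$ form an interval, and so do those taken by $\beta$.
\end{thm}

Thus, for $n\ge4$, the function $\alpha_1$ is discontinuous: it equals $\frac2n$ at $s=n-1$ and exceeds $\frac{n-1}n$ for every larger $s$.

Together with the known planar lower bounds, Theorems \ref{thm:upper} and \ref{thm:lower} describe the regions of all pairs $(s,\alpha)$ and $(s,\beta)$ completely for $n=2$ and for all odd $n$. For even $n\ge4$ we do not know the exact values of $\alpha_1$ and $\beta_1$ when $n-1<s<n$. There the gaps in (iii) are smaller than $n^{-2}$ and $2n^{-3}$, respectively.

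Our last result concerns the ratio of the diameter $D(K,B)$ and the width $w(K,B)$ of a body $K$ in a normed space with unit ball $B$. Richter \cite{Ri} bounded it by $\frac{n+1}2$ for complete bodies, which is sharp for odd $n$. For even $n$ and the larger class of pseudo-complete bodies, the bound $\frac{\gamma_2+1}2$ is proved in \cite[Theorem 1.4]{BDG2}, and the planar case is settled in \cite{DR}. The definitions and the proof of the following corollary are in the Appendix.

\begin{cor}\label{cor:dw}
Let $n$ be even and let $K\in\K^n$ be pseudo-complete with respect to $B=-B\in\K^n$, with $s(K)=s$. Then
\[
\frac{D(K,B)}{w(K,B)}\le\frac{s+1}2\,\tau_2(n,s)\le\frac{n-1+\varphi}2.
\]
The first bound is attained for every $s\in[1,n]$, and the second for $s=n-2+\varphi$.
\end{cor}

We write $e^i$ for the unit vectors, $\one$ for the all-ones vector, $\pos$ for the positive hull, $\|\cdot\|_C$ for the gauge function and $h_C$ for the support function. Inequalities between vectors are meant coordinatewise. The harmonic mean of $C$ and $-C$ has the gauge function $\frac12(\|x\|_C+\|-x\|_C)$.

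\section{Preliminary results and lemmas}

We use two known results. The first is the characterization of optimal containment \cite[Theorem 2.3]{BK}, applied to $-C\subset sC$.

\begin{proposition}\label{prop:contact}
Let $C\in\K^n$, $0\in\inter(C)$ and $-C\subset sC$. Then $s(C)=s$ if and only if there are at most $n+1$ pairs $x^i\in C$, $a^i\in C^\circ$ such that $(a^i)^Tx^i=-s$ and $0$ lies in the convex hull of the $a^i$.
\end{proposition}

\begin{proposition}[{\cite[Theorem 1.7 and Lemma 3.2]{BDG1}}]\label{prop:known}
Every Minkowski centered $C$ with $s(C)=s$ satisfies $\alpha(C)\ge\frac2{s+1}$ and $\beta(C)\ge\frac{4s}{(s+1)^2}$. A Minkowski centered $n$-simplex has $\alpha=\beta=1$ if $n$ is odd, and $\alpha=\frac n{n+1}$, $\beta=1-\frac1{(n+1)^2}$ if $n$ is even.
\end{proposition}

The next statement is \cite[Lemma 3.4]{BDG1}; we include a short proof.

\begin{lemma}\label{lem:descent}
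If $C\in\K^n$ is Minkowski centered and $\alpha(C)=1$, then for every $\sigma\in[1,s(C)]$ there is a Minkowski centered $C'\in\K^n$ with $s(C')=\sigma$ and $\alpha(C')=1$.
\end{lemma}

\begin{proof}
Let $C'=C\cap(-\sigma C)$. Then $-C'\subset\sigma C'$. If $(x^i,a^i)$ are the pairs of Proposition \ref{prop:contact} for $C$, then the pairs $(\frac\sigma{s(C)}x^i,a^i)$ show that $s(C')=\sigma$. Since $C'\cap(-C')=C\cap(-C)$ and $C'\subset C$, we have $\alpha(C')\ge\alpha(C)$.
\end{proof}

For the rest of this section let $n-1<s\le n$ and put $Z:=s+1$. Klee \cite{Kl} observed that in this range the contact points form a simplex. This inscribed simplex is exploited in \cite{Bo,BGG}, and the circumscribed simplex of the supporting hyperplanes in \cite{BY}. We use the circumscribed simplex as a coordinate system and keep track of the inscribed one.

Index the coordinates of $\R^{n+1}$ by $0,\dots,n$ and let $E=\{x:\one^Tx=1\}$. Let $b\in(0,1]^{n+1}$ with $\one^Tb=Z$, and put $o=b/Z$ and $d_i=1-b_i$. Then $\sum_id_i=\eps$. An $n$-dimensional convex body $C\subset E$ is in \emph{standard position} with weights $b$ if
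\begin{enumerate}
\item[(S1)] $x\ge0$ for all $x\in C$, and for each $i$ there is $x^i\in C$ with $x^i_i=b_i$;
\item[(S2)] $b-C\subset sC$.
\end{enumerate}
In this case $0\le x\le b$ for all $x\in C$. We always regard $o$ as the origin of $E$.

\begin{lemma}\label{lem:standard}
\begin{enumerate}[(i)]
\item A body in standard position is Minkowski centered with asymmetry $s$. Conversely, every Minkowski centered $C\in\K^n$ with $s(C)=s$ is put into standard position by an affine bijection $\R^n\to E$ taking $0$ to $o$.
\item In standard position, $x^0,\dots,x^n$ form a basis, and $b=\sum_ic_ix^i$ with all $c_i>0$.
\item The body $B(b)=\{x\in E:0\le x\le b\}$ is in standard position. If $1\le g^Tb\le s$, then $B(b,g)=\{x\in B(b):0\le g^Tx\le1\}$ is $n$-dimensional and satisfies (S2).
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Condition (S2) says that $-(C-o)\subset s(C-o)$. The affine functions $1-x_i/o_i$ vanish at $o$, are at most $1$ on $C$, and equal $-s$ at $x^i$. Their combination with weights $o_i$ is zero on $E$. Hence Proposition \ref{prop:contact} applies.

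For the converse, take a minimal family of pairs $(x^i,a^i)$. Then the $a^i$ are affinely independent, and $\sum_i\lambda_ia^i=0$ with $\lambda_i>0$ and $\sum_i\lambda_i=1$. The functions $\lambda_i(1-(a^i)^Tx)$ are nonnegative on $C$ and sum to $1$. The $i$-th one has the value $b_i:=Z\lambda_i$ at $x^i$, so $b_i\le1$. Since $\sum_ib_i=Z>n$, there are $n+1$ pairs, and these functions are the required coordinates.

(ii) It suffices to show that $g^Tb>0$ whenever $g\neq0$ and $g^Tx^i\ge0$ for all $i$. Let $g_j$ be the largest coordinate of $g$. Then $0\le g^Tx^i\le b_ig_i+d_ig_j$ for all $i$. This forces $g_j>0$, and
\[
g^Tb\ge b_jg_j-\sum_{i\ne j}d_ig_j=(1-\eps)g_j>0.
\]

(iii) The point $o$ satisfies all the defining inequalities strictly, and the map $x\mapsto(b-x)/s$ preserves them. Finally, $x^i=b_ie^i+\frac{d_i}{Z-b_i}(b-b_ie^i)$ lies in $B(b)$.
\end{proof}

Let $C$ be in standard position, let $\cC=\pos(C)$, and let $\cC^*$ be the dual cone. Put
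\[
Y=\{y:\ y,\,b-y\in\cC\},\qquad G=\{g:\ g,\,\one-g\in\cC^*\}.
\]
Thus $0\le y\le b$ for $y\in Y$, and $g\in G$ means that $0\le g^Tx\le1$ on $C$. To a pair $(y,g)\in Y\times G$ we attach the numbers
\begin{gather*}
\Delta=2\,\one^Ty-Z,\qquad\Delta'=2g^Tb-Z,\qquad\delta_+=(\one-g)^Ty,\qquad\delta_-=g^T(b-y),\\
L=2(\delta_++\delta_-)=2Z+\Delta+\Delta'-4g^Ty=Z-(2y-b)^T(2g-\one).
\end{gather*}
We have $\delta_\pm\ge0$, $\Delta-\Delta'=2(\delta_+-\delta_-)$ and $|\Delta|\le Z$. Therefore
\begin{equation}\label{eq:basic}
|\Delta-\Delta'|\le L\qquad\text{and}\qquad ZL+\Delta\Delta'\ge\Delta^2.
\end{equation}

\begin{lemma}\label{lem:formulas}
With minima taken over $(y,g)\in Y\times G$,
\begin{gather*}
Z(1-\alpha(C))=\min\{L:\Delta=\Delta'=0\},\qquad Z(1-\tau(C))=\min\{L:\Delta=0\},\\
Z^2(1-\beta(C))=\min\,(ZL+\Delta\Delta').
\end{gather*}
\end{lemma}

\begin{proof}
Let $K=C-o$. Write $y=\frac{Z+\Delta}2\,o+\frac Z2z$ with $\one^Tz=0$. Then $y\in Y$ if and only if $\|z\|_K\le1+\Delta/Z$ and $\|-z\|_K\le1-\Delta/Z$. So $z$ runs through the harmonic mean of $\pm K$ as $y$ runs through $Y$, and through $K\cap(-K)$ if we require $\Delta=0$.

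Let $a$ be the restriction of $2g$ to $E-o$. Then $g\in G$ if and only if $h_K(a)\le1-\Delta'/Z$ and $h_K(-a)\le1+\Delta'/Z$. So $a$ runs through the polar of $\frac12(K-K)$, and through the polar of $\conv(K\cup(-K))$ if we require $\Delta'=0$.

Each factor is the maximum of $a(z)$ over the corresponding sets, and
\[
a(z)=\frac{4g^Ty}Z-\frac{(Z+\Delta)(Z+\Delta')}{Z^2}=1-\frac LZ-\frac{\Delta\Delta'}{Z^2}.\qedhere
\]
\end{proof}

\section{The threshold of optimality in Firey's chain}

All three upper bounds follow from one inequality. Parity enters because an odd number of coordinates has a middle one.

\begin{lemma}\label{lem:key}
Let $n=2k$, let $C$ be in standard position, and let $(y,g)\in Y\times G$ satisfy $|\Delta|\le1-\eps$. Then there is $\xi\in[-\eps,\eps]$ with
\[
L+\Delta\Delta'\ge\kappa+\Lambda\xi^2+\xi(\Delta-\Delta').
\]
\end{lemma}

\begin{proof}
Put $f=2g-\one$ and $u_i=2y_i/b_i-1\in[-1,1]$. Then $|f^Tx|\le1$ on $C$, and
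\[
\Delta=\sum_ib_iu_i,\qquad\Delta'=\sum_ib_if_i,\qquad Z-L=\sum_ib_iu_if_i.
\]
After relabelling, $\{1,\dots,n\}$ splits into two $k$-sets $P,Q$ with $f_i\ge f_0\ge f_j$ for $i\in P$ and $j\in Q$. Let
\[
p=\sum_{i\in P}d_i,\qquad q=\sum_{i\in Q}d_i,\qquad\eta=p+q=\eps-d_0,\qquad\xi=p-q.
\]
Let $M$ and $m$ be the largest and the smallest coordinate of $f$. Evaluating $f$ at $x^i$ gives
\begin{equation}\label{eq:xi}
b_if_i+d_im\le1\qquad\text{and}\qquad b_if_i+d_iM\ge-1.
\end{equation}
For an index $i\in P$ with $f_i=M$, the first inequality yields $M\le1+p(M-m)$. In the same way $-m\le1+q(M-m)$. Adding the two, we get $M-m\le\frac2{1-\eta}$. Summing \eqref{eq:xi} over $P$ and over $Q$ now shows that
\[
\sum_{i\in P}b_if_i=k+p+\frac{2pq}{1-\eta}-\sigma_P,\qquad\sum_{i\in Q}b_if_i=-k-q-\frac{2pq}{1-\eta}+\sigma_Q
\]
with some $\sigma_P,\sigma_Q\ge0$. In particular, $b_0f_0=\Delta'-\xi+\sigma_P-\sigma_Q$. Since $\sum_Pb_i-\sum_Qb_i=-\xi$ and $4pq=\eta^2-\xi^2$, we obtain
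\begin{align*}
Z-L&=\sum_ib_iu_i(f_i-f_0)+f_0\Delta\le\sum_ib_i|f_i-f_0|+f_0\Delta\\
&=n+\eta+\frac{\eta^2-\xi^2}{1-\eta}-\sigma_P-\sigma_Q+\frac{\Delta+\xi}{b_0}\,(\Delta'-\xi+\sigma_P-\sigma_Q).
\end{align*}
As $|\Delta+\xi|\le1-\eps+\eta=b_0$, the total contribution of $\sigma_P$ and $\sigma_Q$ is nonpositive. We drop it, use $Z-n=1-\eps$ and multiply by $b_0$:
\[
b_0L+\Delta\Delta'\ge b_0(1-\eps-\eta)-b_0\,\frac{\eta^2-\xi^2}{1-\eta}+\xi^2+\xi(\Delta-\Delta').
\]
Here $b_0L\le L$, and
\[
b_0(1-\eps-\eta)=1-2\eps+d_0(2\eps-d_0)\ge1-2\eps,\qquad b_0\,\frac{\eta^2-\xi^2}{1-\eta}\le\frac{\eps^2-\xi^2}{1-\eps}.
\]
The claim follows, because $\kappa=1-2\eps-\frac{\eps^2}{1-\eps}$ and $\Lambda=1+\frac1{1-\eps}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Let $n=2k$ and $0\le\eps\le2-\varphi$. Then $0\le\kappa\le(1-\eps)^2$.

\emph{The bounds.} We put $C$ into standard position and apply Lemmas \ref{lem:formulas} and \ref{lem:key} together with \eqref{eq:basic}. If $\Delta=\Delta'=0$, then $L\ge\kappa$, which is the bound in (i). If $\Delta=0$, then $(1+|\xi|)L\ge\kappa+\Lambda\xi^2$, which is the bound in (iii). For (ii) we need $ZL+\Delta\Delta'\ge\kappa$ for all pairs. If $|\Delta|>1-\eps$, this follows from \eqref{eq:basic}. Otherwise
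\[
ZL+\Delta\Delta'\ge(1+|\xi|)L+\Delta\Delta'\ge\kappa.
\]

\emph{Sharpness.} As in \cite{BDG0,BDG1}, we cut the simplex with a slab, but we choose the slab differently. Let $p,q\ge0$ with $p+q=\eps$, and let $\theta,\omega\in[0,1]$. Define $b,g,y$ by the following table, whose third and fourth columns of entries are absent when $n=2$.
\[
\begin{array}{c|ccccc}
i&0&1&2,\dots,k&k+1,\dots,n-1&n\\ \hline
b_i&1&1-p&1&1&1-q\\
g_i&\omega&1+\frac p{1-\eps}&1&0&-\frac q{1-\eps}\\
y_i&\theta&1-p&1&0&0
\end{array}
\]
Then
\[
\delta_+=\theta(1-\omega)-\frac{p(1-p)}{1-\eps},\quad\delta_-=(1-\theta)\omega-\frac{q(1-q)}{1-\eps},\quad\Delta=2\theta-1-p+q.
\]
Suppose that
\begin{equation}\label{eq:admissible}
\delta_\pm\ge0\qquad\text{and}\qquad|\Delta|,|\Delta'|\le1-\eps.
\end{equation}
Since $1-\eps\le s-1$, both $g^Tb$ and $\one^Ty$ then lie in $[1,s]$. The body $C=B(b,g)$ contains $x^1=(1-p)e^1+pe^n$ and $x^n=qe^1+(1-q)e^n$, at which $g$ takes the values $1$ and $0$. It also contains $x^i=e^i$ for all other $i$. By Lemma \ref{lem:standard}, $C$ is in standard position.

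Clearly $g\in G$. The points $y/\one^Ty$ and $(b-y)/\one^T(b-y)$ lie in $B(b)$. At these points $g$ takes the values $1-\delta_+/\one^Ty$ and $\delta_-/\one^T(b-y)$, which lie in $[0,1]$ because $0\le\delta_\pm\le1$. Hence $y\in Y$. By Lemma \ref{lem:formulas}, it remains to choose the parameters subject to \eqref{eq:admissible}.

(i) Take $p=q=\eps/2$ and $\theta=\omega=\frac12$. Then $\delta_\pm=\kappa/4$, $\Delta=\Delta'=0$ and $L=\kappa$.

(ii) Take $p=q=\eps/2$ and $\theta=\omega=\frac12(1+\sqrt\kappa)$. Then $\delta_\pm=0$ and $\Delta=\Delta'=\sqrt\kappa\le1-\eps$, so $ZL+\Delta\Delta'=\kappa$.

(iii) Let $\xi$ attain the minimum. Take $p=\frac{\eps+\xi}2$, $q=\frac{\eps-\xi}2$, $\theta=\frac{1+\xi}2$, and define $\omega\le1$ by $\delta_+=0$. Then $\Delta=0$ and
\[
4\theta\delta_-=4\theta(1-\theta)-4\,\frac{(1-\theta)p(1-p)+\theta q(1-q)}{1-\eps}=\kappa+\Lambda\xi^2.
\]
Thus $\delta_-\ge0$, which also gives $\omega\ge0$. Moreover, $\Delta'=L=\frac{\kappa+\Lambda\xi^2}{1+\xi}\le\kappa\le1-\eps$ by the choice of $\xi$.

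\emph{The remaining cases.} For even $n$, the body in (i) with $\eps=2-\varphi$ has $\alpha=1$. For odd $n$, the simplex has $\alpha=1$. Lemma \ref{lem:descent} and $\alpha\le\tau\le\beta\le1$ finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gamma}]
By Theorem \ref{thm:upper}, the value $\beta=1$ is attained for $s\le n-2+\varphi$. For larger $s$ we have $\kappa>0$, and hence $\beta_2(n,s)<1$.
\end{proof}

\section{Lower bounds on the containment factors}

A pair with $L=0$ corresponds to an affine diameter through the center, that is, a chord whose endpoints admit parallel supporting hyperplanes. For $s>n-1$ we look for such chords, and perturbations of them, that are nearly bisected by the center. We follow the deformation and linking scheme of critical point theory (see, e.g., \cite{Ra}), and prove the nonsmooth version that we need.

Let $C$ be in standard position with $0<\eps<1$. A \emph{frame} is a pair $(v,\psi)\in\inter(\cC)\times\inter(\cC^*)$. For $y\in\cC\setminus\{0\}$ let
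\[
|y|_v=\min\{\mu:\mu v-y\in\cC\}=\max_{h\in\cC^*\setminus\{0\}}\frac{h^Ty}{h^Tv},\qquad\rk(y)=\frac{\psi^Ty}{|y|_v}.
\]
We call $\rk$ the \emph{rank function} of the frame. It is constant on rays. Since $|y+y'|_v\ge\max\{|y|_v,|y'|_v\}$, it satisfies
\begin{equation}\label{eq:subadd}
\rk(y+y')\le\rk(y)+\rk(y').
\end{equation}
A number $t>0$ is \emph{critical} for the frame if there are $y$ and $g$ with
\[
y,\ v-y\in\cC,\qquad g,\ \psi-g\in\cC^*,\qquad\psi^Ty=g^Ty=g^Tv=t.
\]

\begin{lemma}\label{lem:deform}
Let the frames $(v_u,\psi_u)$, with rank functions $\rk_u$, and the levels $t_u>0$ depend continuously on $u\in[0,1]$. Assume that, for each $u$, the level $t_u$ is not critical for $(v_u,\psi_u)$. Let $X_u=\{y\in C:\rk_u(y)\le t_u\}$, and let $A\subset C$ be a compact set on which $\rk_u<t_u$ for all $u$.

Then there are a homotopy $\Phi_\lambda:X_0\to C$, $\lambda\in[0,1]$, and a continuous function $u(\lambda)$ with $u(0)=0$ and $u(1)=1$, such that $\Phi_0$ is the inclusion, each $\Phi_\lambda$ fixes $A$ pointwise, and $\Phi_\lambda(X_0)\subset X_{u(\lambda)}$.
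\end{lemma}

\begin{proof}
The set $H=\{h\in\cC^*:h^Tv_0=1\}$ is compact and convex. Consider the bilinear form
\[
F_u(y,h)=t_u\,h^Ty-(\psi_u^Ty)(h^Tv_u).
\]
Let $M_u(y)=\max_{h\in H}F_u(y,h)$, and let $H_u(y)$ be the set of maximizers. Then $M_u(y)$ has the same sign as $t_u-\rk_u(y)$.

We claim that for $y\in X_u$ and $h\in H_u(y)$ there is $w\in C$ with $F_u(w,h)>0$. If $M_u(y)>0$, take $w=y$. If $M_u(y)=0$, put $\tilde y=t_uy/\psi_u^Ty$ and $g=t_uh/h^Tv_u$. Then $v_u-\tilde y\in\cC$ and $\psi_u^T\tilde y=g^T\tilde y=g^Tv_u=t_u$. As $t_u$ is not critical, $\psi_u-g\notin\cC^*$, which proves the claim.

By the minimax theorem, a single $w\in C$ satisfies $F_u(w,h)>0$ for all $h\in H_u(y)$. The points $w$ with this property form a convex set. By upper semicontinuity of $H_u(y)$, each of them keeps the property in a neighborhood of $(y,u)$. A partition of unity therefore gives a continuous choice $w(y,u)$ on the compact set $\{(y,u):y\in X_u\}$. Since $w=y$ is admissible on the open set where $M_u(y)>0$, we can arrange that $w(y,u)=y$ for $y\in A$.

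Testing with any $h\in H_u(y)$ shows that $[y,w(y,u)]\subset X_u$ and $M_u(w(y,u))>0$. By compactness, there is an integer $m$ such that $w(y,u)\in X_{u'}$ whenever $|u-u'|\le1/m$. Now perform two steps for each $i=0,\dots,m-1$. First keep $u=i/m$ and move each current point $y$ linearly to $w(y,i/m)$. Then keep the points and raise $u$ to $(i+1)/m$.
\end{proof}

For an index $j$ and $\rho\in[0,1)$ we use the frame
\[
\mathcal F_{j,\rho}=\bigl(b-\rho x^j,\ \one-\rho e^j/b_j\bigr).
\]
This is a frame because $b-x^j\in\cC$ and $\one-e^j/b_j\in\cC^*$. We denote its rank function by $\rk_{j,\rho}$. From now on $\rk$ is the rank function of $\mathcal F=(b,\one)$, the case $\rho=0$. Clearly $\rk_{j,\rho}\le\rk$, and
\begin{equation}\label{eq:center}
\rk_{j,\rho}(b-\rho x^j)=s+(1-\rho)^2.
\end{equation}
Comparing $j$-th coordinates gives $\rk_{j,\rho}(x^j)\le(1-\rho)^2$, and in particular $\rk(x^j)\le1$. Let $T_P=\conv\{x^i:i\in P\}$ denote the faces of the simplex $T=\conv\{x^0,\dots,x^n\}$. By \eqref{eq:subadd}, on $T_P$ we have
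\begin{equation}\label{eq:faces}
\rk\le|P|,\qquad\text{and}\qquad\rk_{j,\rho}\le|P|-1+(1-\rho)^2\quad\text{if }j\in P.
\end{equation}

\begin{lemma}\label{lem:critical}
\begin{enumerate}[(i)]
\item If $t$ is critical for $\mathcal F$, then $\beta(C)\ge1-(2t-Z)^2/Z^2$.
\item If $t\le\frac Z2-\rho(1-\rho)$ is critical for $\mathcal F_{j,\rho}$, then $\alpha(C)\ge\frac{4t}Z-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases the pair $(y,g)$ from the definition lies in $Y\times G$. In (i) it has $L=0$ and $\Delta=\Delta'=2t-Z$, and Lemma \ref{lem:formulas} applies.

In (ii) we have $y_j\le(1-\rho)b_j$ and $g^Tx^j\le1-\rho$. Hence $\one^Ty=t+\rho y_j/b_j$ and $g^Tb=t+\rho g^Tx^j$ are at most $Z/2$. Move $y$ towards $b$ and $g$ towards $\one$ until $\Delta=\Delta'=0$. This does not decrease $g^Ty$, so the new pair has $L\le2Z-4t$.
\end{proof}

\begin{lemma}\label{lem:odd}
If $n$ is odd, then $\alpha(C)\ge1-\eps(2-\eps)/Z$ and $\beta(C)\ge1-\eps^2/Z^2$.
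\end{lemma}

\begin{proof}
Let $n+1=2k$, so that $Z=2k-\eps$. Split the indices into two $k$-sets $P$ and $Q$. Choose the names so that $P$ contains an index $j$ for which $c_j$ in Lemma \ref{lem:standard} is largest. Since $\sum_ic_i=Z$, we have $c_j>\frac12$. Fix any $j'\in Q$, and write $\partial$ for the relative boundary.

Suppose that one of the two inequalities fails. We claim that there are a number $t<Z/2$, a homotopy $\Phi_\lambda:T_P\to C$ of the inclusion that fixes $\partial T_P$, and a continuous $\rho(\lambda)\in[0,\frac\eps2]$ with $\rho(0)=\rho(1)=0$, such that
\begin{equation}\label{eq:homotopy}
\rk_{j,\rho(\lambda)}\circ\Phi_\lambda\le k-1+(1-\rho(\lambda))^2\qquad\text{and}\qquad\rk\circ\Phi_1\le t.
\end{equation}

If the bound for $\beta$ fails, then no level in $[k-\eps,k]$ is critical for $\mathcal F$. Put $t=k-\eps$ and $\rho\equiv0$. Apply Lemma \ref{lem:deform} with $A=\partial T_P$ and levels decreasing from $k$ to $t$. This is allowed by \eqref{eq:faces}, since $t>k-1$.

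If the bound for $\alpha$ fails, put
\[
t=k-1+\left(1-\frac\eps2\right)^2=\frac Z2-\frac\eps2\left(1-\frac\eps2\right).
\]
By Lemma \ref{lem:critical}, $t$ is not critical for any $\mathcal F_{j,\rho}$ with $\rho\le\eps/2$. First raise $\rho$ from $0$ to $\eps/2$ without moving $T_P$. By \eqref{eq:faces}, we then have $\rk_{j,\eps/2}\le t$ on $T_P$. Now apply Lemma \ref{lem:deform} with $A=\partial T_P$, the constant level $t$, and $\rho$ decreasing to $0$. This proves the claim.

In the same way we obtain $\Phi'_\lambda$ and $\rho'(\lambda)$ for $Q$ and $j'$, with the same $t$. In both cases $t\le k-1+(1-\rho'(\lambda))^2$.

For maps $\Phi$ on $T_P$ and $\Phi'$ on $T_Q$, define the join $\Phi*\Phi':T\to C$ by
\[
\mu x+(1-\mu)x'\mapsto\mu\Phi(x)+(1-\mu)\Phi'(x'),\qquad x\in T_P,\ x'\in T_Q,\ \mu\in[0,1].
\]
Every point of $\partial T$ can be written in this way with $x\in\partial T_P$ or $x'\in\partial T_Q$. Let $o_\rho$ and $o'_\rho$ be the points of $E$ on the rays through $b-\rho x^j$ and $b-\rho x^{j'}$. We follow the Brouwer degree, starting from $\deg(\mathrm{id},T,o)=1$.

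First, $\Phi_\lambda*\mathrm{id}$ does not take the value $o_\rho$ on $\partial T$, where $\rho=\rho(\lambda)$. Indeed, if $x\in\partial T_P$, the point is fixed, whereas $o_\rho$ is interior to $T$ because $\rho<c_j$. If $x'\in\partial T_Q$, then by \eqref{eq:subadd}, \eqref{eq:faces} and \eqref{eq:homotopy} the image has
\[
\rk_{j,\rho}\le2k-2+(1-\rho)^2<s+(1-\rho)^2,
\]
so it differs from $o_\rho$ by \eqref{eq:center}. Hence $\deg(\Phi_1*\mathrm{id},T,o)=1$.

Second, $\Phi_1*\Phi'_\lambda$ does not take the value $o'_{\rho'}$ on $\partial T$, where $\rho'=\rho'(\lambda)$. Indeed, with respect to $\mathcal F_{j',\rho'}$, one of the two summands has rank at most $k-1$ and the other has rank at most $k-1+(1-\rho')^2$. So \eqref{eq:center} applies again, and $\deg(\Phi_1*\Phi'_1,T,o)=1$.

Thus $o$ lies in the image of $\Phi_1*\Phi'_1$. This gives $Z=\rk(o)\le2t<Z$, a contradiction.
\end{proof}

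\begin{lemma}\label{lem:even}
If $n$ is even, then $\alpha(C)\ge1-1/Z$ and $\beta(C)\ge1-1/Z^2$.
\end{lemma}

\begin{proof}
Let $n=2k$, so that $s/2<k<Z/2$. Put $X(t)=\{y\in C:\rk(y)\le t\}$, and let $\Sigma\subset X(k)$ be the union of all $T_P$ with $|P|=k$.

We first show that $\Sigma$ is not contractible within $X(Z/2)$. Write $y\in X(Z/2)$ as $\sum_i\theta_ic_ix^i$ with real $\theta_i$, and let $m$ be the $(k+1)$-st largest of the $\theta_i$. Suppose that $m=\max_i\theta_i$. Then $m>0$, and $mb-y$ is a nonnegative combination of at most $k$ of the $x^i$. By \eqref{eq:subadd}, this gives $Z=\rk(b)\le Z/2+k$, which is false. Hence $\sum_i\max\{\theta_i-m,0\}\,c_ix^i\ne0$. Rescaling this vector into $E$ defines a retraction of $X(Z/2)$ onto $\Sigma$. The $(k-1)$-skeleton $\Sigma$ of an $n$-simplex has nonzero reduced homology in degree $k-1$, so the assertion follows.

Suppose that $\beta(C)<1-1/Z^2$. Then no level in $[\frac s2,\frac s2+1]$ is critical for $\mathcal F$. Lemma \ref{lem:deform} deforms $\Sigma$ within $X(k)$ onto a compact set $A\subset X(s/2)$. By \eqref{eq:subadd}, the cone $\hat A=\bigcup_{a\in A}[a,x^0]$ lies in $X(\frac s2+1)$. A second application of Lemma \ref{lem:deform} maps $\hat A$ into $X(Z/2)$ and fixes $A$. So $A$, and therefore $\Sigma$, is contractible within $X(Z/2)$, a contradiction.

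Suppose that $\alpha(C)<1-1/Z$. Put $t=\frac Z2-\frac14$, and choose $t'\in(0,t)$ with $\alpha(C)<\frac{4t'}Z-1$. By Lemma \ref{lem:critical}, no level in $[t',Z/2]$ is critical for $\mathcal F$, and $t$ is not critical for any $\mathcal F_{0,\rho}$. Deform $\Sigma$ within $X(Z/2)$ onto a compact set $A\subset X(t')$. Choose $\rho<1$ with $(1-\rho)^2\le t-t'$. Then $\rk_{0,\rho}\le t$ on $\hat A$, by \eqref{eq:subadd}. Apply Lemma \ref{lem:deform} with the constant level $t$ and $\rho$ decreasing to $0$. It maps $\hat A$ into $X(t)$ and fixes $A$, which gives the same contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
(i) By Proposition \ref{prop:known}, we only need an example. Consider the cross-polytope
\[
C=\conv\{se^i,\,-e^i:\ 1\le i\le n\}\subset\R^n.
\]
Clearly $-C\subset sC$. Since $s\le n-1$, the vectors $a^i=-e^i+\frac1{n-1}\sum_{j\ne i}e^j$ lie in $C^\circ=[-1,\frac1s]^n$. They sum to $0$ and satisfy $(a^i)^T(se^i)=-s$. So $C$ is Minkowski centered with $s(C)=s$.

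Let $B_1$ be the unit ball of $\ell_1^n$. We have $\|x\|_C+\|-x\|_C=(1+\frac1s)\|x\|_1$, so the harmonic mean of $\pm C$ is $\frac{2s}{s+1}B_1$. Moreover, $\conv(C\cup(-C))=sB_1$ and $\frac12(C-C)\supset\frac{s+1}2B_1$. With \eqref{eq:firey}, this gives $\alpha(C)\le\frac2{s+1}$ and $\beta(C)\le\frac{4s}{(s+1)^2}$.

(ii) and (iii) The case $\eps=0$ is contained in Proposition \ref{prop:known}, so let $0<\eps<1$. The lower bounds are Lemmas \ref{lem:odd} and \ref{lem:even}. For the upper bounds we take $C=B(b)$ with suitable weights. Then $Y$ is the polytope
\[
0\le y\le b,\qquad y_i\le b_i\,\one^Ty,\qquad b_i-y_i\le b_i\,\one^T(b-y)\qquad(0\le i\le n).
\]
A vertex of $Y$ is either a vertex of the box $[0,b]$, or it satisfies one of the additional constraints with equality. In the latter case $\one^Ty\le1$ or $\one^T(b-y)\le1$, so $|\Delta|\ge s-1>1$. For fixed $g$, the function $ZL+\Delta\Delta'$ is affine in $y$. Hence Lemma \ref{lem:formulas} and \eqref{eq:basic} give
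\begin{equation}\label{eq:box}
Z^2(1-\beta(C))\ge\min\Bigl\{1,\ \min_{P\subset\{0,\dots,n\}}\Bigl(2\sum_{i\in P}b_i-Z\Bigr)^2\Bigr\}.
\end{equation}
Similarly, to bound $\alpha(C)$ it suffices to estimate $L$ when $\Delta'=0$ and $y$ is a vertex of $\{y\in[0,b]:\one^Ty=Z/2\}$. At such a vertex, $0<y_i<b_i$ for at most one $i$.

Let $n+1=2k$, and take $b=(1-\eps,1,\dots,1)$. Each number $2\sum_Pb_i-Z$ differs from an even integer by $\pm\eps$. So \eqref{eq:box} gives $\beta(C)\le1-\eps^2/Z^2$.

Now let $y$ be a vertex with $\one^Ty=k-\eps/2$. Then $y_0\in\{0,b_0\}$, since otherwise $y_0=1-\eps/2>b_0$. Replacing $(y,g)$ by $(b-y,\one-g)$ if necessary, we may assume that $y_0=0$. Among the other coordinates, $k-1$ equal $1$, one coordinate $y_j$ equals $\theta:=1-\eps/2$, and $k-1\ge1$ vanish. For $i\ge1$, the body $C$ contains $e^i$ and $(1-\eps)e^0+\eps e^i$. Hence $0\le g_i\le1$ and $b_0g_0+g_i\ge0$. It follows that $\delta_+\ge\theta(1-g_j)$ and $\delta_-\ge(1-\theta)g_j$. Since $\delta_+=\delta_-=L/4$, we obtain
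\[
L=4\bigl((1-\theta)\delta_++\theta\delta_-\bigr)\ge4\theta(1-\theta)=\eps(2-\eps).
\]
This proves (ii).

Let $n=2k\ge4$, and take $b=\frac Z{n+1}\one$. Then \eqref{eq:box} gives $\beta(C)\le1-\frac1{(n+1)^2}$. At a vertex $y$ with $\one^Ty=Z/2$ there are disjoint $k$-sets $P,Q$ with
\[
2y-b=\frac{kZ}{n+1}\Bigl(\frac1k\sum_{i\in P}e^i-\frac1k\sum_{i\in Q}e^i\Bigr).
\]
Both averages lie in $C$, because $\frac1k\le\frac12\le\frac Z{n+1}$. Hence
\[
L=Z-(2y-b)^T(2g-\one)\ge Z-\frac{2kZ}{n+1}=\frac Z{n+1},
\]
and $\alpha(C)\le\frac n{n+1}$. This proves (iii).

It remains to show that the values form intervals. For $s\le n-1$, let $C$ be the cross-polytope from (i), and put $C_R=\conv(C\cup\{\pm R\one\})$ for $R\ge0$. Since $(a^i)^T\one=0$, each $C_R$ is Minkowski centered with asymmetry $s$. For $R\ge s/n$, the function $|\one^Tx|$ attains its maximum on $C_R$ at $\pm R\one$, so $\alpha(C_R)=\beta(C_R)=1$. By continuity, all intermediate values occur.

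For $s>n-1$, let $C$ and $C'$ be in standard position with weights $b$ and $b'$. For $\mu\in[0,1]$, the body $(1-\mu)C+\mu C'$ is in standard position with weights $(1-\mu)b+\mu b'$. Continuity applies again.
\end{proof}

\section*{Appendix}

Let $B=-B\in\K^n$. The \emph{inradius} $r$ of $K$ is the largest factor such that a translate of $rB$ lies in $K$. The \emph{circumradius} $R$ is the least factor such that a translate of $RB$ contains $K$. The \emph{width} $w$ is the largest factor with $wB\subset K-K$, and the \emph{diameter} $D$ is the least factor with $K-K\subset DB$. The body $K$ is \emph{pseudo-complete} if $r+R=D$, a property that all complete bodies have. The reduction of $D/w$ to $\tau$ comes from \cite{BG,BDG2}, and we repeat it for completeness.

\begin{proof}[Proof of Corollary \ref{cor:dw}]
Translate $K$ so that $rB\subset K$. Then $K\subset(D-r)B$, so $r+R\le D$ holds for every body. Let $K$ be pseudo-complete. Then $-K\subset RB\subset\frac RrK$, and so $s\le R/r$. On the other hand, a translate of $(s+1)K$ lies in $s(K-K)$. Hence $(s+1)R\le sD$, that is, $R\le sr$. Therefore $K$ is Minkowski centered and $D=(s+1)r$. From
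\[
rB\subset K\cap(-K)\subset\tau(K)\,\frac{K-K}2
\]
we get $w\ge2r/\tau(K)$. This proves the first inequality.

For sharpness, let $K$ be Minkowski centered with $s(K)=s$ and $\tau(K)=\tau_2(n,s)$, and let $B=K\cap(-K)$. Then $r\ge1$, $R\ge s$ and $D\le s+1$. Since $r+R\le D$, the body $K$ is pseudo-complete and $D=s+1$. Moreover, $w=2/\tau(K)$.

The second inequality is clear for $s\le n-2+\varphi$, with equality at the endpoint. For $\eps<2-\varphi$ and $0\le\xi\le\eps$ we have
\[
\frac{\kappa+\Lambda\xi^2}{1+\xi}\ge\frac\kappa{1+\eps}=\frac{(2-\varphi-\eps)(1+\varphi-\eps)}{1-\eps^2}\ge2-\varphi-\eps.
\]
Thus $(s+1)\tau_2(n,s)\le n+1-\eps-(2-\varphi-\eps)=n-1+\varphi$.
\end{proof}

\end{document}
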